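\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\floatname{algorithm}{Procedure}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\MMS}{\mathtt{MMS}}

\begin{document}

\title{A Short Proof for the Fair Division of Hereditary Set Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Li and Vetta proved that, when indivisible items form an hereditary set system, repeatedly allocating a smallest
acceptable bundle gives every agent $\frac{4}{11}$ of its maximin share. We prove their theorem by a single
double count, using weights under which no allocated bundle outweighs any maximin part. A small change to
the weights raises the guarantee to $\frac{10}{27}$, and an example shows that this is the exact guarantee of
their algorithm. The argument needs the bundles only to be minimal under inclusion, so it also simplifies the
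polynomial time implementation.
\end{abstract}

\section{Introduction}
Suppose that $n$ agents must share $m$ indivisible items. How much can each agent reasonably demand?
Budish~\cite{Bud11} proposed the {\em maximin share}, the value an agent can secure by dividing the items into $n$
bundles and keeping the worst one. Kurokawa, Procaccia and Wang~\cite{KPW18} showed that these demands may be
incompatible even when valuations are additive, although two thirds of each demand can then be met.
For the much larger class of fractionally subadditive valuations, Ghodsi et al.~\cite{GHS22} obtained the fraction $\frac15$.

Li and Vetta~\cite{LV18} studied an intermediate class, in which values are additive on the feasible sets of an
{\em hereditary set system}. Their algorithm is greedy: it repeatedly allocates a smallest bundle that satisfies
some remaining agent. Their main theorem is that this gives every agent $\frac{4}{11}\approx 0.3636$ of its maximin
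share.\footnote{The journal version~\cite{LV21} states the constant $\frac{11}{30}\approx 0.3667$. The arXiv version~\cite{LV18},
which acknowledges an error in an earlier version, states $\frac4{11}$. Theorem~\ref{thm:tight} below implies both statements.}
The proof extracts a sub-partition from an auxiliary graph, tracks the laxity, superfluity and excess of each part,
and amortizes over the bundles of three items. They also showed that the algorithm cannot guarantee more than
$\frac{40}{107}\approx 0.3738$, and asked for the gap to be closed.

Hummel~\cite{Hum25} later used a different method, the lone divider algorithm, to show that the fraction $\frac12$ is
attainable, and that $\frac25$ is attainable in polynomial time. His existence proof is short, given the theory of
envy-free matchings of Aigner-Horev and Segal-Halevi~\cite{AS22}, but it does not analyse the greedy algorithm.

\subsection{Our Results.}
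Our main contribution, in Section~\ref{sec:simple}, is a short proof of the theorem of Li and Vetta. It consists of three
elementary observations and one double count. It uses no auxiliary graph, matching or reduction to a smaller instance,
and it relies on no outside result.

The later sections are by-products, and the main proof does not depend on them. In Section~\ref{sec:lower} the same
double count gives the guarantee $\frac{10}{27}\approx 0.3704$. In Section~\ref{sec:upper} we show that the algorithm
guarantees no more, which closes the gap. Section~\ref{sec:fast} recovers the polynomial time result.
These bounds concern the greedy algorithm; for the underlying allocation problem, Hummel's guarantees remain stronger.

The technique of weighting items comes from bin packing~\cite{GGU72,DS13}. Its closest earlier use is by Chen, Epstein, Kleiman and
van Stee~\cite{CEKS13}, who proved that the price of anarchy of machine covering is $\frac{17}{10}$. They bound weights from
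above on locally minimal bundles and from below on the parts of an optimal partition. Qin~\cite{Qin26} recently applied their
weight function to maximin shares for additive valuations. We use the same scheme. Indeed, once the unallocated items
are set aside, the counting problem of Sections~\ref{sec:lower} and~\ref{sec:upper} is essentially theirs, which is why
$\frac{27}{10}=1+\frac{17}{10}$. What we add is that the scheme applies to the algorithm of Li and Vetta, and that
for $\frac4{11}$ almost trivial weights suffice. The constant $\frac{10}{27}$ was also obtained by Ben Uziahu and Feige~\cite{BF23}
for submodular valuations, using a bidding game. The valuations considered here need not be submodular~\cite{LV18}.

\section{Maximin Shares and the Greedy Algorithm}\label{sec:model}
We first recall the model and the algorithm of~\cite{LV18}, and then prove the main theorem.

\subsection{The Model.}
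Let $I$ be a set of $n$ agents and $J$ a set of $m$ items. The agents share a non-empty family $\mathcal{F}$ of {\em feasible} subsets
of $J$. This family is {\em hereditary}, meaning that every subset of a feasible set is feasible. Given item values
$v_{i,j}\ge 0$, the value of a set $S\subseteq J$ to agent $i$ and the maximin share of agent $i$ are
$$v_i(S)\ =\ \max_{T\in\mathcal{F},\, T\subseteq S}\ \sum_{j\in T}v_{i,j}
\qquad\text{and}\qquad
\MMS(i)\ =\ \max_{Q_1,\dots,Q_n}\ \min_{k}\ v_i(Q_k),$$
where the last maximum is over all partitions of $J$ into $n$ sets. By taking a best feasible subset of each set in an
optimal partition, we obtain $n$ disjoint feasible sets, each worth at least $\MMS(i)$ to agent $i$. We call these the {\em parts} of
agent $i$. The word {\em bundle} is reserved for sets allocated by the algorithm.

\subsection{The Algorithm.}\label{sec:alg}
Agents whose maximin share is zero need no items and are set aside. Every other agent $i$ has a {\em target} $t_i>0$.
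To aim for the fraction $\alpha$, we put $t_i=\alpha\cdot\MMS(i)$.\footnote{Li and Vetta first scale the shares to $1$, and lower
some item values so that each part is worth exactly $1$. The result is again an instance of the model, with maximin shares
at least $1$ and targets $\alpha$. So our guarantees hold with or without this step.}
A set $S$ of remaining items is {\em acceptable} if $v_i(S)\ge t_i$ for some remaining agent $i$.
The algorithm is Procedure~\ref{alg}, with ties broken arbitrarily.

\begin{algorithm}
\caption{The Greedy Algorithm of Li and Vetta}\label{alg}
\begin{algorithmic}
\FOR{Phase $\tau=1$ to $m$}
  \WHILE{some acceptable set $S$ has exactly $\tau$ items}
    \STATE Give $S$ to a remaining agent $i$ with $v_i(S)\ge t_i$
    \STATE Remove agent $i$ and the items of $S$
  \ENDWHILE
\ENDFOR
\end{algorithmic}
\end{algorithm}

Agents and items are only ever removed, so no acceptable set of size at most $\tau$ exists after Phase $\tau$.
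This gives the only property of the procedure that our lower bounds use.
\begin{itemize}
\item[$(\ast)$] When a bundle is allocated it is acceptable, but none of its proper subsets is. At termination no set is acceptable.
\end{itemize}

\subsection{A Short Analysis.}\label{sec:simple}
Here is the theorem of Li and Vetta, in the form that allows the other agents to have arbitrary targets.

\begin{theorem}\label{thm:main}
Every agent $i$ with $t_i\le\frac4{11}\cdot\MMS(i)$ receives a bundle. In particular, for $\alpha=\frac{4}{11}$ the procedure gives
every agent at least $\frac{4}{11}$ of its maximin share.
\end{theorem}

Fix an agent $i$, and write $u(S)=\sum_{j\in S}v_{i,j}$. We need only the following observations, which already underlie
the easy $\frac13$ bound in~\cite{LV18}.

\begin{lemma}\label{lem:basic}
Suppose that agent $i$ receives no bundle. Then:
\begin{itemize}
\item[(a)] $u(T)<t_i$ for every proper subset $T$ of a bundle;
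\item[(b)] $u(S)<\frac32 t_i$ for every bundle $S$ with at least three items;
\item[(c)] the unallocated items in any part of agent $i$ have total value less than $t_i$.
\end{itemize}
\end{lemma}
\begin{proof}
A bundle has a feasible subset of the same value to its recipient, so by $(\ast)$ the bundle is itself feasible.
Hence the sets in (a) and (c) are feasible, and $u$ agrees with $v_i$ on them. Agent $i$ remains throughout, so $(\ast)$
gives (a) and (c). For (b), deleting a least valuable item of $S$ leaves value at least $\frac23u(S)$; now apply (a).
\qed\end{proof}

Thus only bundles of one or two items can be worth more than $\frac32t_i$. The idea is to disregard their values, and
to count each of them as exactly $\frac32t_i$, split equally among its items. Call an item {\em single} or {\em paired} if it lies in a
bundle of size one or two, respectively.

\begin{proof}[of Theorem~\ref{thm:main}]
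Suppose that agent $i$ receives no bundle. Choose units so that $t_i=4$; each part of agent $i$ is then worth at least $11$.
Give each unallocated item weight $0$, and each allocated item $j$ the weight
$$w_j\ =\ \begin{cases}6&\text{if $j$ is single,}\\ 3&\text{if $j$ is paired,}\\ v_{i,j}&\text{otherwise.}\end{cases}$$
By Lemma~\ref{lem:basic}(b), every bundle weighs at most $6$.

On the other hand, every part weighs at least $6$. This is clear if it contains a single item or two paired items.
In any other part, the allocated items are worth more than $11-4=7$, by (c). Each of them has weight equal to its value, except
for at most one paired item, which has weight $3$ and, by (a), value below $4$. So the part weighs more than $7-1=6$.

There are $n$ disjoint parts and at most $n-1$ bundles. Hence $6n\le\sum_{j\in J}w_j\le 6(n-1)$, a contradiction.
\qed\end{proof}

\section{A Tight Lower Bound}\label{sec:lower}
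The same count gives the best possible constant after one change to the weights.

\begin{theorem}\label{thm:tight}
Every agent $i$ with $t_i\le\frac{10}{27}\cdot\MMS(i)$ receives a bundle.
\end{theorem}

The plan is to cap the weight of a bundle at $\frac65t_i$ rather than $\frac32t_i$, by discounting the items of any bundle that exceeds the cap.
By minimality, such a bundle contains only valuable items. So a part that suffers a large discount is heavy anyway.
The discount is modelled on the bonus term in the analysis of First Fit~\cite{GGU72,DS13}.

\begin{proof}
Suppose that agent $i$ receives no bundle. Choose units so that $t_i=10$; each part is then worth at least $27$.
Give unallocated items weight $0$, single items weight $12$ and paired items weight $6$. For an item $j$ in a bundle $S$ with
$|S|\ge3$, define its {\em discount} and its weight by
$$d_j\ =\ \max\left\{0,\ \tfrac13\left(u(S)-12\right)\right\}\qquad\text{and}\qquad w_j\ =\ v_{i,j}-d_j .$$
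By construction, every bundle weighs at most $12$. Lemma~\ref{lem:basic}(b) gives $d_j<1$, and Lemma~\ref{lem:basic}(a) gives
$v_{i,j}>u(S)-10$. Therefore
\begin{equation}\label{eq:discount}
w_j\ >\ 2+2d_j\ >\ 4d_j\qquad\text{whenever } d_j>0 .
\end{equation}
In particular, no weight is negative. As before, we reach a contradiction by showing that every part weighs at least $12$.

Take a part. We may assume that it has no single item and at most one paired item. By Lemma~\ref{lem:basic}(c), its allocated items are worth more
than $17$. Let $W$ and $D$ be the total weight and total discount of its items that lie in bundles of size at least three.
These items have total value $W+D$.

If the part has no paired item then $W+D>17$. Since $W\ge4D$ by (\ref{eq:discount}), we have $W>\frac45\cdot17>12$.

If the part has one paired item then that item has weight $6$ and value below $10$. So $W+D>7$, and it suffices to show that $W\ge6$.
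This is immediate if $D\le1$. If $D>1$ then at least two items have a positive discount, and (\ref{eq:discount}) gives $W>4+2D>6$.
\qed\end{proof}

\section{A Matching Upper Bound}\label{sec:upper}
We now show that the constant in Theorem~\ref{thm:tight} cannot be increased.

\begin{theorem}\label{thm:upper}
For every $\alpha$ with $\frac{10}{27}<\alpha\le 1$, there is an instance with identical agents on which
some run of Procedure~\ref{alg}, with targets $\alpha\cdot\MMS(i)$, leaves an agent without a bundle.
\end{theorem}

For intuition, let the target be just above $10$ and let each part contain items of values $10$, $5$ and $2$. These items can be
allocated in $\frac n2+\frac n3+\frac n6=n$ bundles. We save one bundle by a geometrically decaying perturbation of the values.
This pattern comes from the lower bound for machine covering~\cite{CEKS13}. The set system lets us add further value of almost $10$ to each
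part, in a form that is of no use to the last agent.

\begin{proof}
If $\alpha>\frac12$, take two agents and four items of value $1$, with maximal feasible sets $\{a,b\}$, $\{c,d\}$ and $\{a,c\}$.
The maximin share is $2$, and allocating $\{a,c\}$ leaves value only $1$ for the second agent.

So assume $\alpha\le\frac12$. Then $20\le 10/\alpha<27$, so we may choose $M$ with $20<M<27$ and $10<\alpha M\le11$.
Put $\epsilon_k=2/4^k$, and choose $K\ge1$ with $\epsilon_K\le27-M$. We create the parts listed in Table~\ref{tab:parts}, and
let $n$ be their number. Each part has one item from each of three classes $X$, $Y$ and $Z$, except that the six parts of type $A_0$
omit their $Z$-item, whose value would be $0$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{|c||c|c|c|}
\hline
{\tt Type} & $A_k\ \ (0\le k<K)$ & $B_k\ \ (0\le k<K)$ & $A_K$\\ \hline
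{\tt Number of parts} & $6\cdot10^k$ & $12\cdot10^k$ & $6\cdot10^K$\\ \hline
{\tt Value of $X$-item} & $10$ & $10$ & $10$\\ \hline
{\tt Value of $Y$-item} & $5+\epsilon_k$ & $5-\epsilon_k$ & $5$\\ \hline
{\tt Value of $Z$-item} & $2-\epsilon_k$ & $2+\epsilon_k$ & $2-\epsilon_K$\\ \hline
\end{tabular}\\[0.2cm]
\caption{The Parts of the Tight Instance}\label{tab:parts}
\end{table}

The listed items of a part have total value $17$ or $17-\epsilon_K$. Add to each part twenty items of equal value, called {\em grains}, that bring its
value to exactly $M$. The grains of a part are worth at most $10$ together, and so at most $\frac12$ each.

Next, partition the items of the classes $X$, $Y$ and $Z$ into {\em groups} as follows.
\begin{itemize}
\item The $X$-items form pairs.
\item The $Y$-items form triples. For $k<K$, each $Y$-item of type $A_k$ joins two of type $B_k$. Those of type $A_K$ form triples among themselves.
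\item The $Z$-items form sextuples. For $k<K$, each $Z$-item of type $B_k$ joins five of type $A_{k+1}$.
\end{itemize}
The numbers in the table make this possible, and there are $\frac n2+\frac n3+\frac{n-6}6=n-1$ groups. Since
$\epsilon_k=4\epsilon_{k+1}$, deleting a least valuable item from any group leaves value exactly $10$. The deleted item is worth
at least $\frac32$, so each group is worth more than $11$.

Declare a set feasible if it is contained in a part or in a group. This family is hereditary. The item values sum to $nM$, so
every set in any maximin partition is worth exactly $M$. Thus the normalization in~\cite{LV18} merely rescales the instance, and the target
is $\alpha M\in(10,11]$.

Nothing is allocated in Phase 1. In Phase 2 the procedure may allocate all the groups of $X$-items. After this, six or fewer remaining items
from one part are worth at most $7+6\cdot\frac12=10$. So the only feasible acceptable sets of size at most six are the remaining groups.
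Hence Phase 2 ends, Phase 3 allocates the triples, Phases 4 and 5 allocate nothing, and Phase 6 allocates the sextuples.
Now one agent remains, and only grains are left. A feasible set of grains lies within one part and is worth at most $10$.
So this agent receives no bundle.
\qed\end{proof}

\section{A Simpler Polynomial Time Implementation}\label{sec:fast}
Suppose that each valuation is given by an oracle that returns $v_i(S)$ for any query $S$. The implementation in~\cite{LV18} first
searches all sets of up to three items, because the analysis there depends on the order of the early phases.
Theorems~\ref{thm:main} and~\ref{thm:tight} hold for any procedure satisfying $(\ast)$, so this search can be dropped.
To cope with the unknown maximin shares, we keep the method of decreasing estimates from~\cite{LV18}.

\begin{theorem}\label{thm:fast}
For any $0<\delta<1$, an allocation giving each agent $i$ value at least $(1-\delta)\cdot\frac{10}{27}\cdot\MMS(i)$ can be found
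in time polynomial in $n$, $m$ and $1/\delta$, given valuation oracles. In particular, $\delta=\frac1{100}$ gives the fraction $\frac{11}{30}>\frac4{11}$.
\end{theorem}
\begin{proof}
For given targets, a {\em run} repeats the following step while the set of all remaining items is acceptable. Starting from that set,
scan the items once, and discard an item whenever the set stays acceptable without it. Give the resulting set to a remaining agent whose target it meets;
the discarded items stay available. Valuations are monotone, so a run satisfies $(\ast)$. It makes $O(n^2m)$ queries.

Let $x_i$ be the $n$th largest of the values $v_i(\{j\})$, with $x_i=0$ if $m<n$. Then $x_i\le\MMS(i)\le m x_i$. Indeed, the $n$ best items
can be placed in different sets, and every partition into $n$ sets has a set that avoids the $n-1$ best items. Set aside the agents with $x_i=0$,
and start with $t_i=mx_i$ for the others. Perform a run. If some agents receive no bundle, multiply their targets by $1-\delta$ and start a fresh run.
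Otherwise, output the allocation.

By Theorem~\ref{thm:tight}, the target $t_i$ is lowered only when $t_i>\frac{10}{27}\cdot\MMS(i)\ge\frac13x_i$. So it never falls below
$(1-\delta)\cdot\frac{10}{27}\cdot\MMS(i)$, and it is lowered at most $1+\ln(3m)/\delta$ times. Every run but the last lowers some target,
and in the last run every agent meets its target.
\qed\end{proof}

\section{Conclusion}
The $\frac4{11}$ guarantee of Li and Vetta follows from one double count, and a refinement of that count, with a matching example, shows that the exact guarantee
of their algorithm is $\frac{10}{27}$. The set system in Section~\ref{sec:upper} is not a matroid, whereas the $\frac{40}{107}$ example of~\cite{LV18} is.
We leave open whether the greedy algorithm guarantees more than $\frac{10}{27}$ on matroids.

\end{document}
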